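\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cd}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Rounding Lotteries to Item Prices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Briest, Chawla, Kleinberg and Weinberg proved that if a unit-demand consumer may buy any bundle of lotteries over $n$ items, then lotteries earn at most $O(\log n)$ times the revenue of item pricing. We derive this theorem, with the explicit factor $2\lceil\log_2 n\rceil+8$, from four elementary inequalities. The proof works in the original model, where the consumer chooses her whole bundle before seeing any outcome. Earlier proofs need additional arguments to handle this model. Ours compares the consumer's purchase with the one she would make if all lotteries cost four times as much. We also give short explicit constructions for the matching $\Omega(\log n)$ lower bound and for the unbounded gap that arises when only one lottery may be bought.
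\end{abstract}

\section{Introduction}

A seller with one kind of item gains nothing by selling lotteries~\cite{Mye,RZ}, but a seller with several kinds may gain~\cite{MV,Than}. Briest, Chawla, Kleinberg and Weinberg~\cite{BCKW} determined how large the gain can be with unit-demand consumers. If each consumer is limited to one lottery, it is unbounded. If she may buy as many as she likes, it is at most a factor $O(\log n)$, and this is tight. The $O(\log n)$ bound \cite[Theorem~4.1]{BCKW} is their main theorem and the subject of this paper.

An example shows where the difficulty lies. Suppose that there is one item and one lottery, which costs $1$ and delivers the item with probability $1/2$. A consumer who can buy \emph{adaptively} keeps buying until she wins, so she faces in effect an item price of $2$. In the model of~\cite{BCKW} she must fix the number of tickets in advance. If her value is $2^k$, she does best to buy $k$ tickets, and her utility is $2^k-k-1$. For large $k$ she is therefore worse off than under any fixed item price. Her utility cannot be bounded below by her utility under item prices, and that comparison is what drives the short proof known for adaptive consumers~\cite{CTT}.

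\paragraph{Our contributions.}
The example leaves us with two questions.
\begin{enumerate}
\item If the consumer's utility cannot be compared with item prices, what can?
\item How does such a comparison lead to a bound on revenue?
\end{enumerate}
The answer to the first is the \emph{value} of her bundle, before payment. In the example this value is $2^k-1$, which exceeds her utility $2^k-2$ at item price $2$. The same inequality holds in general, simply because she declines to buy one more ticket.

For the second, we apply this inequality to the bundle she would buy if all prices were multiplied by four. At the true prices that bundle costs a quarter as much. In an optimal lottery system raising the prices cannot raise the revenue, so on average the bundle costs at most a quarter of the optimal revenue. This error is small enough to absorb.

The result is Theorem~\ref{t:upper}, whose proof takes less than a page. It also gives a guarantee for every lottery system and every individual consumer, and it carries over to arbitrary monotone valuations after a change to one inequality. To complete the picture we reprove the two lower bounds mentioned above (Theorems~\ref{t:one} and~\ref{t:lower}). The three proofs are independent of each other and use no result from the literature on pricing.

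\paragraph{Related work.}
The proof in~\cite{BCKW} sets aside allocation probabilities below $1/(130n^3)$, and justifies this by building a better lottery system from the consumers who depend on them. It mixes two different random pricings, follows the sequence of items that a consumer passes through as prices rise, and ends with three cases according to the number of tickets she would buy. None of these steps is needed here. We do keep three of its ideas: scaling all item prices by one random factor, testing the marginal utility of an extra ticket, and using the optimality of the given system.

The closest work, and the simplest earlier proof we know, is that of Chawla, Teng and Tzamos~\cite{CTT}, who extend the theorem to monotone valuations. Our base prices and inequality~\eqref{e:cheap} are theirs. Inequality~\eqref{e:tel} is a discrete form of their scaling lemma, and a similar argument for a single price appears in Balcan, Blum and Mansour~\cite{BBM}. For adaptive consumers their proof is about as short as ours, but the adaptive bound does not imply the theorem of~\cite{BCKW}. They reach the non-adaptive model by a separate extension, which they describe as extra work to deal with valuable items allocated with very small probability.\footnote{Our comparison rests on their adaptive argument and on their own description of the extension. We have not examined the text of the extension.} Our contribution is to replace that extension, and the buy-until-you-win step, by inequalities~\eqref{e:value} and~\eqref{e:switch}. The second of these is ordinary revealed preference.

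For the buy-one model, Hart and Nisan~\cite{HN} reduced the number of items needed for an unbounded gap from four to two. Section~\ref{s:one} follows their scheme, with parabolas in place of circular arcs so that the calculation is exact. Section~\ref{s:lower} takes from~\cite{BCKW} the use of parabolas over a finite field, but replaces their random instance, Chernoff bound and union bound over price vectors by a fixed instance and Chebyshev's inequality.

\section{Preliminaries}

There are $n$ items. A consumer is a vector $v=(v_1,\dots,v_n)$ of non-negative values, drawn from an arbitrary distribution $\cd$. Under an \emph{item pricing} she buys an item that maximizes value minus price, or nothing if that is better. We write $r^*(\cd)$ for the supremum of the expected revenue over item pricings.

A \emph{lottery} $(\phi,p)$ costs $p\ge0$ and delivers item $i$ with probability $\phi_i$, where $\sum_i\phi_i\le1$. A \emph{lottery system} $\Lambda$ is a possibly infinite set of lotteries, and $\alpha\Lambda$ is the same system with all prices multiplied by $\alpha$. We write $r_L^*(\cd)$ for the supremum of the expected revenue over lottery systems, in the model under discussion. Logarithms are to base $2$.

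\paragraph{The Buy-One Model.}
The consumer buys at most one lottery, chosen to maximize $v\cdot\phi-p$.

\paragraph{The Buy-Many Model.}
The consumer chooses a \emph{bundle}, that is, a finite and possibly empty multiset of lotteries. She then receives an independent draw from each and keeps the best item drawn. The \emph{value} of the bundle is the expected value of the item she keeps, counted as $0$ if there is none. She maximizes value minus total price.

As in~\cite{BCKW}, we consider systems in which every valuation vector has an optimal purchase, and ties are broken in favor of the highest price. If $\Lambda$ is such a system then so is $\alpha\Lambda$ for $\alpha>0$, because $v$ ranks purchases from $\alpha\Lambda$ as $v/\alpha$ ranks them in $\Lambda$.

\section{The Buy-One Model}\label{s:one}

We first show that no upper bound is possible when consumers are limited to one lottery. The statement for $n\ge4$ is \cite[Theorem~3.5]{BCKW}, and the case $n=2$ is due to~\cite{HN}.\footnote{The factor $3$ for two items in \cite[Theorem~3.3]{BCKW} concerns lotteries that always deliver an item. The lotteries below may deliver nothing.}

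\begin{theorem}\label{t:one}
In the buy-one model, $r_L^*(\cd)/r^*(\cd)$ is unbounded for every fixed $n\ge2$.
\end{theorem}

\begin{proof}
Only two items will have any value. Fix an integer $m\ge1$ and list the $m^3$ integer pairs $(a,c)$ with $1\le a\le m$ and $m^2<c\le2m^2$ in order of non-decreasing $c$. For the $j$-th pair $(a,c)$, define a consumer and a lottery by
\[
v^j=2^j\Bigl(\frac{2a}{m},\,1\Bigr),\qquad
\phi^j=\Bigl(\frac{a}{3m},\,\frac{c-a^2}{3m^2}\Bigr),\qquad
p_j=\frac{2^j}{3m^2}.
\]
Consumer $v^j$ has probability $2^{-j}$, and the remaining probability goes to the zero vector. If $(a',c')$ is the $i$-th pair, then
\[
v^j\cdot\phi^i=p_j\bigl(a^2+c'-(a-a')^2\bigr).
\]
Lottery $j$ thus gives $v^j$ the positive utility $p_j(a^2+c-1)$. For $i<j$ we have $c'-(a-a')^2\le c-1$ and $p_i>0$, so lottery $i$ gives her strictly less. She therefore pays at least $p_j$, and the revenue is at least $\sum_j2^{-j}p_j=m/3$.

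The values of $v^j$ are at most $2^{j+1}$, so an item priced at $z>0$ sells with probability at most $4/z$. Hence $r^*(\cd)\le8$, and the ratio is at least $m/24$.
\end{proof}

\section{The Buy-Many Model}

We prove the main theorem in Section~\ref{s:upper} and show in Section~\ref{s:lower} that it is tight up to a constant factor.

\subsection{Upper Bound and Hardness of Approximation}\label{s:upper}

Let $\ell=\lceil\log n\rceil$ and $L=\ell+4$. The following algorithm rounds a lottery system $\Lambda$ to an item pricing without looking at $\cd$.
\begin{itemize}
\item[(1)] Give item $i$ the \emph{base price} $q_i=\inf\{p/\phi_i:(\phi,p)\in\Lambda,\ \phi_i>0\}$. Items that no lottery delivers are withheld, and we ignore them from now on.
\item[(2)] Draw $t$ uniformly from the $L$ integers $-\ell-2,\dots,1$, and price every item $i$ at $2^tq_i$.
\end{itemize}

\begin{theorem}\label{t:upper}
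In the buy-many model, $r_L^*(\cd)\le2L\cdot r^*(\cd)$ for every distribution $\cd$. More precisely:
\begin{itemize}
\item[(a)] Given an optimal system $\Lambda$ with finite revenue, the algorithm returns an item pricing with expected revenue at least $r_L^*(\cd)/(2L)$.
\item[(b)] Given any system $\Lambda$, draw an integer $k\ge0$ with probability $2/3^{k+1}$ and run the algorithm on $4^k\Lambda$. Then every consumer pays in expectation at least $1/(2L)$ times what she pays under $\Lambda$.
\end{itemize}
\end{theorem}

The following reduction is a consequence. It transfers the $n^{\varepsilon}$ inapproximability of item pricing~\cite{Briest} to lottery pricing under the same complexity assumption, as in \cite[Corollary~4.2]{BCKW}.

\begin{corollary}\label{c:hard}
For explicitly given distributions of finite support, a polynomial-time $\rho$-approximation for buy-many lottery pricing yields a polynomial-time $2L\rho$-approximation for item pricing.
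\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Fix a system $\Lambda$ and a consumer $v$. At the item prices $\alpha q$, let $R(\alpha)$ be her payment and let
\[
u(\alpha)=\max\bigl\{0,\ \max_i\,(v_i-\alpha q_i)\bigr\}
\]
be her utility. From $\Lambda$ she buys a bundle $B$ of value $V$ and pays $P$. From $4\Lambda$ she buys a bundle $B'$ of value $V'$ and pays $P'$.

\medskip\noindent\emph{Lost utility is revenue.}
When item prices double, she can repeat her purchase and pay twice as much. Thus $u(2\alpha)\ge u(\alpha)-R(\alpha)$, and summing over the scales used by the algorithm gives
\begin{equation}\label{e:tel}
\sum_{t=-\ell-2}^{1}R(2^t)\ \ge\ u(2^{-\ell-2})-u(4).
\end{equation}

\noindent\emph{Low item prices imitate $B$ cheaply.}
Let $x_i$ be the probability that she keeps item $i$ after buying $B$. By the union bound and the definition of $q_i$, we have $x_iq_i\le\sum_{(\phi,p)\in B}\phi_iq_i\le P$. Since $\sum_ix_i\le1$, it follows that $u(\alpha)\ge\sum_ix_i(v_i-\alpha q_i)\ge V-\alpha nP$. In particular,
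\begin{equation}\label{e:cheap}
u(2^{-\ell-2})\ \ge\ V-P/4.
\end{equation}

\noindent\emph{One more ticket does not improve $B'$.}
Take $(\phi,p)\in\Lambda$ with $\phi_i>0$, and add a copy of it to $B'$ at price $4p$. The new ticket never lowers the value of her best item, and with probability $\phi_i$, independently of the other draws, it delivers item $i$. So it adds at least $\phi_i(v_i-V')$ to the value of the bundle. As $B'$ is optimal, $\phi_i(v_i-V')\le4p$. Taking the infimum over lotteries gives $V'\ge v_i-4q_i$ for every $i$, and since $V'\ge0$,
\begin{equation}\label{e:value}
V'\ \ge\ u(4).
\end{equation}

\noindent\emph{She prefers $B$ to $B'$.}
In $\Lambda$ the bundle $B'$ costs $P'/4$, so
\begin{equation}\label{e:switch}
V-P\ \ge\ V'-P'/4.
\end{equation}

Adding the four inequalities gives $\sum_tR(2^t)\ge(3P-P')/4$, that is,
\begin{equation}\label{e:main}
\E_t\bigl[R(2^t)\bigr]\ \ge\ \frac{3P-P'}{4L}.
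\end{equation}
For (a), average over $v\sim\cd$. We have $\E[P]=r_L^*(\cd)$ and $\E[P']\le r_L^*(\cd)$, so the right-hand side averages to at least $r_L^*(\cd)/(2L)$.

For (b), let $P_k$ be her payment under $4^k\Lambda$, and note that $0\le P_k\le\max_iv_i$. By~\eqref{e:main} applied to $4^k\Lambda$, her expected payment is at least
\[
\sum_{k\ge0}\frac{2}{3^{k+1}}\cdot\frac{3P_k-P_{k+1}}{4L}
=\frac1{2L}\sum_{k\ge0}\Bigl(\frac{P_k}{3^k}-\frac{P_{k+1}}{3^{k+1}}\Bigr)=\frac{P_0}{2L}.
\]
Averaging over $v$ and taking the supremum over $\Lambda$ gives $r_L^*(\cd)\le2L\cdot r^*(\cd)$, whether or not the supremum is finite or attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hard}]
An item pricing is a lottery system, so $r^*(\cd)\le r_L^*(\cd)$. Let $\Lambda$ be the list of lotteries returned by the approximation algorithm. By (b), one of the pricings $2^sq$, for an integer $s\ge-\ell-2$, earns at least $r^*(\cd)/(2L\rho)$. Once all positive prices exceed the largest value in the support, the revenue is zero. So only polynomially many $s$ matter, and we try them all.
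\end{proof}

\paragraph{Monotone valuations.}
In the more general setting of~\cite{CTT}, lotteries deliver sets, the consumer has a monotone valuation $v(\cdot)$ with $v(\emptyset)=0$, and she receives the union of her draws. Let $\phi_i$ be the probability that a lottery's set contains $i$, and put $q(S)=\sum_{i\in S}q_i$ and $u(\alpha)=\max_S\,(v(S)-\alpha q(S))$. Inequalities~\eqref{e:tel} and~\eqref{e:switch} are unchanged. So is~\eqref{e:cheap}, because the random union $Z$ of the draws from $B$ satisfies $\E[q(Z)]\le nP$.

To replace~\eqref{e:value}, fix a set $S$. For each $i\in S$ choose a lottery with $\phi_i>0$ and add $\lceil\ln(2n)/\phi_i\rceil\le(1+\ln2n)/\phi_i$ copies of it to $B'$. The new tickets deliver all of $S$ with probability at least $1/2$, so they add at least $(v(S)-V')/2$ in value. Optimality of $B'$ now gives $V'\ge u\bigl(8(1+\ln2n)\bigr)$. Extending the range of $t$ upward by $O(\log\log n)$ steps therefore proves the theorem in this setting too, with factor $2\log n+O(\log\log n)$.

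\subsection{A Lower Bound}\label{s:lower}

A consumer has \emph{uniform valuations} if she has one value for all items of some set $S$ and value $0$ for the others. The next theorem recovers \cite[Theorem~4.5]{BCKW}.

\begin{theorem}\label{t:lower}
Let $n\ge64$ and $K=\lfloor(\log n-2)/4\rfloor$. There is a distribution $\cd$ of uniform-valuation consumers with $r_L^*(\cd)/r^*(\cd)\ge K/6$ in the buy-many model.
\end{theorem}

\noindent\emph{Proof of Theorem~\ref{t:lower}.}
Let $\F$ be the field with $m=2^{2K+1}$ elements. Identify $m^2\le n$ of the items with the points of $\F^2$; the other items are worthless. Fix distinct non-zero $a_1,\dots,a_K\in\F$. A \emph{parabola of level $k$} is a set $\{(x,a_kx^2+bx+c):x\in\F\}$ with $b,c\in\F$.

For $k=1,\dots,K$, the consumer has \emph{level $k$} with probability $2^{-k}$, and with the remaining probability she values nothing. A consumer of level $k$ has value $2^k$ on the union $S$ of $2^k$ independent, uniformly random parabolas of level $k$. The theorem follows from the next two lemmas.

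\begin{lemma}
$r^*(\cd)\le6$.
\end{lemma}

\begin{proof}
A random parabola of level $k$ contains a given point with probability $1/m$, and two given points with probability $1/m^2$ or $0$. So for $T\subseteq\F^2$, the number of incidences between $T$ and the consumer's $2^k$ parabolas has mean $2^k|T|/m$ and variance at most its mean. By the inequalities of Markov and Chebyshev,
\begin{equation}\label{e:hit}
\Pr[S\cap T\ne\emptyset]\le\frac{2^k|T|}{m},\qquad
\Pr[S\cap T=\emptyset]\le\frac{m}{2^k|T|}.
\end{equation}
Fix an item pricing, and let $T_k$ be the set of points priced at most $2^k$. Let $j$ be the least index in $\{1,\dots,K\}$ with $2^j|T_j|\ge m$, or $K+1$ if there is none.

A consumer of level $k<j$ pays at most $2^k$, and pays nothing unless $S$ meets $T_k\subseteq T_{j-1}$. By~\eqref{e:hit} this has probability at most $2^{k-j+1}$. These levels contribute at most $\sum_{k<j}2^{k-j+1}\le2$ to the revenue.

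A consumer of level $k\ge j$ pays at most $2^j$ if $S$ meets $T_j$. Otherwise she pays at most $2^k$, and by~\eqref{e:hit} this case has probability at most $2^{j-k}$. These levels contribute at most $\sum_{k\ge j}2^{-k}\cdot2^{j+1}\le4$.
\end{proof}

\begin{lemma}
$r_L^*(\cd)\ge K$.
\end{lemma}

\begin{proof}
For each level $h$ and each set $S'$ that can occur at that level, offer the uniform lottery on $S'$ at price $2^h$. We claim that a consumer of level $k$ with set $S$ values this lottery at no more than its price. This is clear if $h\ge k$. If $h<k$, then $|S\cap S'|\le2^{k+h+1}$, because parabolas of different levels share at most two points. As $|S'|\ge m$, her value for the lottery is at most $2^{2k+h+1}/m\le2^h$.

The value of a bundle is at most the sum of the values of its lotteries, so no bundle has positive utility. The lottery on $S$ at price $2^k$ has utility $0$ and is therefore optimal. Hence she pays at least $2^k$, and each level contributes at least $1$ to the revenue.
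\end{proof}

\end{document}
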